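\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline\Q}
\newcommand{\Zbar}{\overline\Z}
\newcommand{\qlbar}{\overline\Q_\ell}
\newcommand{\flbar}{\overline\F_\ell}
\newcommand{\Kbar}{\overline K}
\newcommand{\ma}{\mathcal A}
\newcommand{\md}{\mathcal D}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}
\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}
\newcommand{\mv}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
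\newcommand{\fm}{\mathfrak m}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathop{\mathrm{Ind}}\nolimits}
\newcommand{\spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Wild ramification, independence of $\ell$, \\and congruences between $\ell$-adic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that two compatible systems of $\ell$-adic sheaves on a scheme of finite type over $\F_p$
have the same wild ramification if and only if,
after taking $p^n$ copies and adding a common summand,
they are linked by a chain of congruences modulo primes different from $p$.
Hence every additive invariant of \'etale sheaves which is independent of $\ell$,
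with values in a group without $p$-torsion, is determined by wild ramification.
The main step is a converse to the $\ell$-independence of local monodromy:
in characteristic $p$, a pro-$p$ subgroup of an absolute Galois group
on which all compatible systems have traces independent of $\ell$
lies in the wild inertia group of a valuation.
\end{abstract}

\section{Introduction}\label{intro}
Deligne and Illusie introduced the notion of having the same wild ramification for two \'etale sheaves,
and proved that such sheaves have the same Euler characteristic \cite[Th\'eor\`eme 2.1]{I}.
Wild ramification has since been shown to determine finer invariants:
the wild ramification of direct images, by Vidal \cite{V}, \cite{Vnodal},
the characteristic cycle, by Saito and Yatagawa \cite[Theorem 0.1]{SY},
and the wild ramification of nearby cycles, by Kato \cite[Theorem 1.3]{Ka}.
In each of these results the coefficient fields of the two sheaves may have different characteristics.

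These invariants have two properties in common.
They depend only on the reduction of an $\ell$-adic sheaf modulo $\ell$,
and they do not change when the sheaf is replaced by another member of a compatible system.
One can alternate the two operations, using many primes $\ell$, and ask what information survives.
Wild ramification does, by a theorem of Deligne for curves \cite[Th\'eor\`eme 9.8]{D}
and of Lu and Zheng in general \cite{LZ} (see also \cite[Theorem 5.1]{Guo}).
We show that, up to $p$-power torsion, nothing else does.

Let $p$ be a prime number and $U$ a separated scheme of finite type over $\F_p$.
Let $\ml$ be the set of all embeddings $\lambda:\Qbar\to\qlbar$, for all primes $\ell\ne p$.
A {\it compatible system} on $U$ is a family $\mf=(\mf_\lambda)_{\lambda\in\ml}$ of constructible $\qlbar$-sheaves,
lisse along a common stratification,
whose Euler factors at each closed point $x$ come from one polynomial $P_x(\mf,T)\in\Qbar[T]$.
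For example, if $U$ is smooth and connected, every irreducible lisse $\qlbar$-sheaf with determinant of finite order
is a member of a compatible system (\cite{L}, \cite{Dr2}).
We say $\mf$ and $\mg$ are {\it congruent modulo $\lambda$}
if $\lambda P_x(\mf,T)$ and $\lambda P_x(\mg,T)$ have the same reduction in $\flbar[T]$ for every $x$.
We say they are {\it linked} if there are compatible systems
\[
\mf=\mf^{(0)},\ \mf^{(1)},\ \ldots,\ \mf^{(r)}=\mg
\]
on $U$ such that $\mf^{(i-1)}$ and $\mf^{(i)}$ are congruent modulo some $\lambda_i\in\ml$ for each $i$.

Let $K$ be a field of characteristic $p$, with separable closure $\Kbar$ and absolute Galois group $G_K$.
We call an element of $G_K$ {\it wild} if it lies in the wild inertia group of some valuation of $\Kbar$.
A pro-$p$ element $\sigma\in G_K$ acts with finite order on every representation $M$ over $\qlbar$ or $\flbar$.
Through $\lambda$ we regard its eigenvalues as $p$-power roots of unity in $\Qbar$,
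and we write $\tr_\lambda(\sigma,M)\in\Qbar$ for their sum.

\begin{defn}[{cf.\ \cite{I}, \cite[Section 6]{Vnodal}, \cite[Lemma 6.4]{Ka}}]\label{swr}
Let $\lambda,\lambda'\in\ml$, and let $a\in K(U,\flbar)$ and $a'\in K(U,\overline\F_{\ell'})$
be classes in the Grothendieck groups of constructible sheaves.
We say $a$ and $a'$ {\it have the same wild ramification} if
\[
\tr_\lambda(\sigma,a_{\bar\xi})=\tr_{\lambda'}(\sigma,a'_{\bar\xi})
\]
for every point $\xi\in U$ and every wild element $\sigma\in G_{\kappa(\xi)}$.
We say two compatible systems have the same wild ramification if their reductions modulo $\lambda$ do.
\end{defn}
This is the valuative form of the condition of Deligne--Illusie and Vidal.
For compatible systems it does not depend on $\lambda$ (Theorem \ref{LZ}).
The weaker condition used in \cite{SY} and \cite{Ka}, which compares only the dimensions of the fixed parts,
is treated in Corollary \ref{universal}.2.

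The main theorem is as follows.

\begin{thm}[Theorem \ref{main}]\label{main intro}
For compatible systems $\mf$ and $\mg$ on $U$, the following are equivalent:
\begin{enumerate}
\item
$\mf$ and $\mg$ have the same wild ramification.
\item
There exist an integer $n\ge0$ and a compatible system $\mh$ on $U$ such that
$\mf^{\oplus p^n}\oplus\mh$ and $\mg^{\oplus p^n}\oplus\mh$ are linked.
\end{enumerate}
\end{thm}

Condition 2 involves only Euler factors at closed points of $U$.
It makes no reference to a boundary or to a valuation.
The theorem says, for instance, that every tame compatible system is linked in this stable sense to a constant one.
The factor $p^n$ cannot be removed, even for rank one systems on an elliptic curve (Appendix \ref{ex}).

As a consequence, a theorem of Deligne--Illusie type for an invariant is equivalent to its independence of $\ell$.

\begin{cor}[Corollary \ref{universal}]\label{universal intro}
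Let $A$ be an abelian group without $p$-torsion and let
$c_\lambda:K(U,\flbar)\to A$, for $\lambda\in\ml$, be homomorphisms.
Then the following are equivalent:
\begin{enumerate}
\item
For every compatible system $\mf$, the value of $c_\lambda$ on the reduction of $\mf_\lambda$ is independent of $\lambda$.
\item
We have $c_\lambda(a)=c_{\lambda'}(a')$ whenever $a$ and $a'$ have the same wild ramification.
\end{enumerate}
\end{cor}

We deduce Theorem \ref{main intro} from a characterization of wild inertia groups.
Compatible systems need not remain compatible on the local fundamental group at a boundary point of a surface
(\cite[Appendix B]{Ka}), whereas they do on the inertia groups of valuations (\cite{LZ}).
For pro-$p$ groups, the latter is the only source of compatibility.

\begin{thm}[Theorem \ref{inertia}]\label{inertia intro}
Let $K$ be a field of characteristic $p$ and $P\subset G_K$ a closed pro-$p$ subgroup.
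Then $P$ is contained in the wild inertia group of a valuation of $\Kbar$ if and only if
$\tr_\lambda(\sigma,\mf_\lambda)$ is independent of $\lambda$
for every $\sigma\in P$ and every compatible system $\mf$ on $K$.
\end{thm}

Chains of congruences have been studied for modular forms.
Mazur proved that the Hecke algebra of weight two and prime level is connected \cite[II, Proposition 10.6]{M},
and Dieulefait and Pacetti \cite{DP} study such connectedness for compatible systems over number fields.
There all primes are available.
When the prime $p$ is excluded, the closest result we know of is local:
the connected components of the moduli space of Langlands parameters for $\mathrm{GL}_n$ over $\Zbar[1/p]$
are indexed by representations of the wild inertia group (\cite{DHKM}, see also \cite{C}).
Theorem \ref{main intro} is a global and stable counterpart of it, in any dimension.
We do not treat mixed characteristic, nor the pointwise notion of \cite{Ka}.

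Here is an outline of the proof of Theorem \ref{inertia intro}.
Let $L$ be the fixed field of $P$ and put $\wp(x)=x^p-x$.
If $P$ lies in an inertia group, then $\wp(L)$ contains a valuation ring of $L$, and so
\begin{equation}\label{dichotomy}
x\in\wp(L)\quad\text{or}\quad x^{-1}\in\wp(L)\qquad\text{for every }x\in L^\times.
\end{equation}
We prove that independence of $\ell$ implies (\ref{dichotomy}),
and that (\ref{dichotomy}) produces a valuation.

Systems with finite monodromy are compatible on every element, so they alone cannot give the first implication.
For odd $p$ we use the $p+1$ cusp forms on $\mathrm{PGL}_2$ over $\F_p(t)$
with a fixed simple supercuspidal type at $0$ and at $\infty$.
Two of them are dihedral. They are induced from the Artin--Schreier sheaves of
$\alpha u+\beta/u$ and $\alpha u-\beta/u$, up to a tame twist, where $u^2=t$.
An element has the same trace on these two only if it fixes a root of $y^p-y=u$ or of $y^p-y=1/u$.
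Thus it suffices to show that all $p+1$ forms are linked (Theorem \ref{connected}).
As in \cite{M}, connectedness comes from positivity:
a nontrivial idempotent of the Hecke algebra would write $1$ as a sum of two totally positive algebraic integers.
The difficulty is that congruences modulo $p$ are not allowed, so that the idempotent may have denominators at $p$.
We bound them by computing the reductions of the eigenforms at $p$.
For $p=2$ we use the modular curve $X_1(15)$ instead.

The automorphic setting is close to that of Heinloth, Ng\^o and Yun \cite{HNY}.
The idea of writing Hecke operators on $\mathbb P^1$ as explicit matrices is due to Kontsevich \cite{Ko},
and the main term of our matrices is, up to a change of variables,
the kernel of Kontsevich and Odesskii \cite[Example 2.2.2]{KO}.

The second implication is an additive analogue of the construction of valuations from rigid elements
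by Ware \cite{W} and Arason, Elman and Jacob \cite{AEJ}, but the proof is different.
We show that a certain subspace of $L$, spanned by inverses of elements outside $\wp(L)$ and their scalar multiples,
is closed under integral dependence.

Section \ref{prelim} contains preliminaries.
We compute the Hecke operators in Section \ref{hecke} and prove the connectedness in Section \ref{cong}.
The valuation is constructed in Section \ref{val}.
We prove Theorem \ref{inertia intro} in Section \ref{indep},
and Theorem \ref{main intro} and Corollary \ref{universal intro} in Section \ref{final}.

\paragraph{Conventions}
\begin{itemize}
\item
$\Qbar$ is the algebraic closure of $\Q$ in $\C$, $\Zbar$ is its ring of integers, and $k$ is an algebraic closure of $\F_p$.
For $\lambda,\lambda'\in\ml$, the letters $\ell,\ell'$ denote the corresponding primes.
\item
An element of a profinite group is {\it pro-$p$} if the closed subgroup it generates is.
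\item
Valuations have arbitrary rank and may be trivial.
In characteristic $p$, the {\it wild inertia group} of a valuation of $\Kbar$
is the unique pro-$p$ Sylow subgroup of its inertia group in $G_K$.
\end{itemize}

\section{Preliminary on compatible systems}\label{prelim}
Let $U$ be a separated scheme of finite type over $\F_p$.

\begin{defn}
A {\it compatible system} on $U$ is a family $\mf=(\mf_\lambda)_{\lambda\in\ml}$ of constructible $\qlbar$-sheaves
with the following properties.
There is a finite partition of $U$ into locally closed subsets on which all $\mf_\lambda$ are lisse.
For every closed point $x$ there is $P_x(\mf,T)\in\Qbar[T]$ with
$\det(1-T\,\mathrm{Frob}_x,\mf_{\lambda,\bar x})=\lambda P_x(\mf,T)$ for all $\lambda$.
\end{defn}

Compatible systems are stable under direct sums, tensor products, exterior powers, pullbacks,
direct images by finite morphisms, and extensions by zero.
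If $U$ is connected, a representation of a finite quotient of $\pi_1(U)$ over $\Qbar$ defines a compatible system,
which we call an {\it Artin system}.

Let $R(U)\subset\prod_\lambda K(U,\qlbar)$ be the subring of differences of classes of compatible systems.
Reduction of the $\lambda$-component is a ring homomorphism $r_\lambda:R(U)\to K(U,\flbar)$.
We define an ideal of $R(U)$ by
\[
\fc(U)=\sum_{\lambda\in\ml}\ker r_\lambda.
\]

\begin{lem}\label{basic}
Let $\mf$ and $\mg$ be compatible systems on $U$.
\begin{enumerate}
\item
They are congruent modulo $\lambda$ if and only if $r_\lambda[\mf]=r_\lambda[\mg]$.
\item
We have $[\mf]-[\mg]\in\fc(U)$ if and only if $\mf\oplus\mh$ and $\mg\oplus\mh$ are linked for some compatible system $\mh$.
\item
Every element of $K(U,\flbar)$ is the image under $r_\lambda$ of a $\Z$-linear combination of
extensions by zero of Artin systems on locally closed subschemes.
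\end{enumerate}
\end{lem}
\begin{proof}
1. Apply the theorems of Chebotarev and of Brauer--Nesbitt on normal connected strata.

2. The ``if'' part follows from 1.
Conversely, write $[\mf]-[\mg]=\sum_i([\mathcal A_i]-[\mathcal B_i])$,
with $\mathcal A_i$ congruent to $\mathcal B_i$ modulo $\lambda_i$, and put $\mh=\bigoplus_i\mathcal A_i$.
Replacing the $\mathcal A_i$ by the $\mathcal B_i$ one at a time links $\mf\oplus\mh$ to $\mf\oplus\bigoplus_i\mathcal B_i$.
The latter has the same Euler factors as $\mg\oplus\mh$.

3. After stratifying, this is the surjectivity of the decomposition map for a finite group \cite[Theorem 33]{Se}.
\end{proof}

Let $K$ be a field of characteristic $p$.
A {\it compatible system on $K$} is a family of representations of $G_K$
obtained from a lisse compatible system on some $U$ as above by a morphism $\spec K\to U$.
We write $\tr_\lambda(\sigma,\mf)$ for $\tr_\lambda(\sigma,\mf_\lambda)$.
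It depends only on the reduction of $\mf_\lambda$, since the $p$-power roots of unity stay distinct in $\flbar$.

\begin{defn}
A pro-$p$ element $\sigma\in G_K$ is {\it compatible}
if $\tr_\lambda(\sigma,\mf)$ is independent of $\lambda$ for every compatible system $\mf$ on $K$.
\end{defn}

Lu and Zheng prove that the traces of a compatible system are compatible on the whole Galois group
of the field of fractions of a strictly henselian valuation ring.
We use the following special case.

\begin{thm}[{\cite[Corollary 1.3 (2)]{LZ}}]\label{LZ}
Every wild element of $G_K$ is compatible.
\end{thm}

\begin{lem}\label{extension}
Let $K\subset L\subset\Kbar$ and let $\sigma\in G_L$ be a pro-$p$ element.
If $\sigma$ is compatible in $G_K$, then it is compatible in $G_L$.
\end{lem}
\begin{proof}
A compatible system $\mf$ on $L$ comes from a finite subextension, so we may assume that $L/K$ is finite.
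Then $L/K$ spreads out to a finite \'etale morphism, and induction preserves compatible systems.
Hence, for every $\Qbar$-valued class function $w$ on a finite quotient of $G_L$, the number
\[
\tr_\lambda(\sigma,\Ind(w\otimes\mf))
=\sum_{\substack{g\in G_K/G_L\\ g^{-1}\sigma g\in G_L}}w(g^{-1}\sigma g)\cdot\tr_\lambda(g^{-1}\sigma g,\mf),
\]
defined by linearity in $w$, is independent of $\lambda$.
We choose $w$ such that $w(\sigma)=1$ and $w$ vanishes on those of the finitely many classes $g^{-1}\sigma g$
which are not conjugate to $\sigma$ in $G_L$.
Then the sum is a fixed positive multiple of $\tr_\lambda(\sigma,\mf)$.
\end{proof}

\section{Hecke operators on a space of cusp forms}\label{hecke}
In this section and the next, $p$ is odd.
We put $\zeta=e^{2\pi i/p}$ and $\psi(a)=\zeta^a$ for $a\in\F_p$.

Let $F=\F_p(t)$ and $s=1/t$. We write $\A$ for the ad\`eles of $F$ and put $G=\mathrm{PGL}_2$.
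For $v=0,\infty$, let $I_v^+\subset G(F_v)$ be the image of the group of matrices
\[
\mat{a}{b}{tc}{d}\quad(v=0),\qquad\mat{a}{sb}{c}{d}\quad(v=\infty),
\]
with $a,d\in1+\fm_v$ and $b,c\in\mo_v$.
Sending such a matrix to $\psi(\bar b+\bar c)$, where the bar denotes the residue class,
defines a character $\theta_v$ of $I_v^+$.
The element
\[
\Pi=\mat{0}{1}{t}{0}\in G(F)
\]
has order two and normalizes $I_v^+$ and $\theta_v$ for both $v$.
We extend $\theta_\infty$ to $J_\infty=\langle\Pi\rangle I_\infty^+$ by $\theta_\infty(\Pi)=1$.

Let $\ma$ be the space of functions $f:G(F)\backslash G(\A)\to\C$
which are right invariant under $\prod_{v\ne0,\infty}G(\mo_v)$
and transform on the right by $\theta_0\theta_\infty$ under $I_0^+\times J_\infty$.
These functions are cuspidal.
Indeed, let $B\supset N$ be the upper triangular and the upper unipotent subgroups.
We have $G(F_0)=B(F_0)\langle\Pi\rangle I_0^+$ and $\theta_0$ is nontrivial on $N(\mo_0)$.
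So $\theta_0$ is nontrivial on $g^{-1}N(F_0)g\cap I_0^+$ for every $g\in G(F_0)$, and the constant term vanishes.

For $v\ne0,\infty$, let $T_v$ be the usual Hecke operator, a sum of $q_v+1$ right translations.
The $T_v$ commute and are self-adjoint for the Petersson product.
For $y\in\F_p^\times$ we write $T_y$ for the operator at the place $t=y$.

We have $G(\A)=G(F)\cdot\bigl(G(F_0)\times I_\infty^+\times\prod_{v\ne0,\infty}G(\mo_v)\bigr)$,
since $\F_p[s]$ is a principal ideal domain and $G(\F_p[s])\to G(\F_p)$ is surjective.
Put
\[
U^-=G(\F_p[s])\cap I_\infty^+,\qquad\Gamma=\langle\Pi\rangle U^-.
\]
Then restriction identifies $\ma$ with the space of functions on $G(F_0)$ such that
\begin{equation}\label{equivariance}
f(\gamma g\kappa)=\theta_\infty(\gamma)^{-1}\theta_0(\kappa)f(g)\qquad(\gamma\in\Gamma,\ \kappa\in I_0^+).
\end{equation}
The Petersson product is $\sum_gf(g)\overline{f'(g)}/|S_g|$,
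where $g$ runs over $\Gamma\backslash G(F_0)/I_0^+$ and $S_g=\Gamma\cap gI_0^+g^{-1}$.
We put $d(x)=\smat x001$.

\begin{lem}\label{support}
The double cosets which support a nonzero function satisfying {\rm(\ref{equivariance})}
are those of the $p+1$ elements
\[
d(x)\quad(x\in\F_p^\times),\qquad b_+=d(-t),\qquad b_-=d(-1/t).
\]
These cosets are distinct. We have $|S_{d(x)}|=1$ and $|S_{b_\pm}|=p$.
\end{lem}
\begin{proof}
By the Birkhoff decomposition (see for example \cite[Proposition 1.1]{HNY}),
every double coset contains an element $g=d(xt^n)$ with $x\in\F_p^\times$, for a unique $n\in\Z$.
It supports a function if and only if $\theta_\infty(\gamma)\theta_0(g^{-1}\gamma g)=1$ for all $\gamma\in S_g$.

The parity of the valuation of the determinant shows that $S_g\subset U^-$.
Write $\gamma\in S_g$ as $\smat a{sb}cd$ with $a,b,c,d\in\F_p[s]$ and $a\equiv d\equiv1\bmod s$.
Its determinant is $1$, and
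\[
g^{-1}\gamma g=\mat{a}{x^{-1}t^{-n-1}b}{xt^nc}{d}.
\]
Thus $a=d=1$. If $n=0$, then $b=c=0$.
If $n\ge1$, then $b=0$ and $c$ is any polynomial in $s$ of degree $<n$.
For constant $c$, the value $\theta_\infty(\gamma)\theta_0(g^{-1}\gamma g)$ is $\psi(c+xc)$ if $n=1$ and $\psi(c)$ if $n\ge2$.
This leaves only $n=1$, $x=-1$.
The case $n\le-1$ is the same with $b$ and $c$ exchanged.
Finally, the $d(x)$ lie in distinct cosets, because $U^-$ meets the Iwahori subgroup at $0$ trivially.
\end{proof}

From now on we use the orthonormal coordinates $f(g)/\sqrt{|S_g|}$.
They identify $\ma$ with the space of functions on
\[
\Omega=\F_p^\times\sqcup\{b_+,b_-\},
\]
with the standard inner product. We also write $b_\pm$ for the corresponding basis vectors.
By (\ref{equivariance}), the matrix of each $T_v$ has entries in $\Zbar[1/p]$.

\begin{prop}\label{matrix}
For $y\in\F_p^\times$, the matrix of $T_y$ is real and symmetric.
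For $x,z\in\F_p^\times$ we have
\[
T_y(x,z)=\sum_{\substack{r\in\F_p^\times\\ r^2=xy/z}}\psi\Bigl(r+\frac{y+x+z^{-1}}{r}\Bigr),
\qquad
T_y(x,b_\pm)=\begin{cases}\sqrt p&\text{if }x=y^{\pm1},\\0&\text{otherwise},\end{cases}
\]
and the four entries indexed by $b_+$ and $b_-$ only are zero.
\end{prop}
\begin{proof}
Let $\Gamma_y$ be the set of $\gamma\in G(F)\cap J_\infty$ represented by a matrix over $\F_p[t^{\pm1}]$
whose determinant is $t-y$ times a unit of $\F_p[t^{\pm1}]$.
As a function on $G(F_0)$, we have $(T_yf)(g)=\sum_{\gamma\in\Gamma\backslash\Gamma_y}\theta_\infty(\gamma)f(\gamma g)$.
Hence, in orthonormal coordinates,
\[
T_y(g,g')=\frac1{\sqrt{|S_g||S_{g'}|}}\sum_{\gamma\in\Gamma_y\cap g'I_0^+g^{-1}}\theta_\infty(\gamma)\,\theta_0(g'^{-1}\gamma g).
\]

Let $g=d(xt^m)$ and $g'=d(zt^n)$, and let $\gamma$ occur in the sum.
We multiply its matrix by a power of $t$ so that $g'^{-1}\gamma g$ lies in $\mathrm{GL}_2(\mo_0)$.
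Then $\det\gamma\in\F_p^\times\cdot t^{n-m}(t-y)$, and the orders at $0$ of the entries of $\gamma$ are at least
\[
\mat{n-m}{n}{1-m}{0},
\]
with equality on the diagonal.
The condition $\gamma\in J_\infty$ says that the degrees in $t$ of the entries are at most
\[
\mat{i}{i}{i+1}{i}\ \text{ if }n-m=2i,\qquad\mat{i}{i-1}{i}{i}\ \text{ if }n-m=2i-1,
\]
with equality and equal leading coefficients off the diagonal in the first case, and on the diagonal in the second.
For $m,n\in\{\pm1\}$ these bounds are contradictory.
For $m=0$ they give the following, up to a scalar.

\begin{itemize}
\item
If $n=0$, then $\gamma=\smat{y/r}1tr$ with $r\in\F_p^\times$, and $g'^{-1}\gamma g=\smat{xy/(rz)}{1/z}{tx}r$.
This lies in $I_0^+$ if and only if $r^2=xy/z$.
The values of $\theta_\infty$ and $\theta_0$ are then $\psi(r+y/r)$ and $\psi((x+z^{-1})/r)$.
\item
If $g'=b_+$, then $\gamma=\smat t0{ct}{t-y}$ with $c\in\F_p$, and $g'^{-1}\gamma g=\smat{-x}0{cxt}{t-y}$.
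This lies in $I_0^+$ if and only if $x=y$. The two values are then $\psi(c)$ and $\psi(-c)$.
\item
If $g'=b_-$, then $\gamma=\smat{1-ys}{cs}01$ with $c\in\F_p$, and $g'^{-1}\gamma g=\smat{x(y-t)}{-c}01$.
This lies in $I_0^+$ if and only if $xy=1$. The two values are then $\psi(c)$ and $\psi(-c)$.
\end{itemize}
This gives the stated entries. They are real, as we see by changing $r$ into $-r$.
The other entries are given by self-adjointness.
\end{proof}

Let $\iota$ be the involution of $\ma$ induced by $x\mapsto1/x$ and $b_+\leftrightarrow b_-$.
The substitution $r\mapsto y/r$ shows that $T_y(1/x,1/z)=T_y(x,z)$. So $\iota$ commutes with every $T_y$.

\begin{cor}\label{eigen}
The space $\ma$ has a unique orthogonal basis $\Sigma$ of simultaneous eigenvectors $f$ of all $T_v$ with $f(b_+)=\sqrt p$.
If $a_v(f)$ denotes the eigenvalue, then
\[
f(y)=a_y(f),\qquad f(b_-)=\varepsilon(f)\sqrt p,\qquad\iota f=\varepsilon(f)f
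\]
for a sign $\varepsilon(f)$. The numbers $a_y(f)$ are algebraic and totally real.
\end{cor}
\begin{proof}
Suppose that $T_yf=a_yf$ for all $y\in\F_p^\times$.
Evaluating at $b_+$ gives $\sqrt pf(y)=a_yf(b_+)$.
If $f(b_+)=0$, then $f$ vanishes on $\F_p^\times$, and evaluating at $1/y$ gives $f(b_-)=0$.
So the simultaneous eigenspaces of the $T_y$ are lines on which $f\mapsto f(b_+)$ is nonzero.
These lines are stable under $\iota$ and all $T_v$.
The last assertion holds because $T_y$ is a symmetric matrix over the totally real field $\Q(\zeta+\zeta^{-1},\sqrt p)$.
\end{proof}

The eigenvalues of $f\in\Sigma$ are those of a cuspidal automorphic representation of $G(\A)$ unramified outside $\{0,\infty\}$.
By Drinfeld's theorem (\cite{Dr1}, \cite[Th\'eor\`eme VI.9]{L}),
there is a lisse compatible system $\mv_f$ of rank two on $\G_m=\spec\F_p[t^{\pm1}]$ with
\[
P_v(\mv_f,T)=1-a_v(f)T+q_vT^2.
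\]

Two of these systems are explicit.
Let $E=F(u)$ with $u^2=t$. Take $\alpha,\beta\in\F_p^\times$ and a square root $\mathfrak g$ of $(\frac{-1}p)p$.
Let $\xi_{\alpha,\beta}$ be the rank one compatible system on $\spec\F_p[u^{\pm1}]$ whose trace at $u\in\F_q^\times$ is
\[
\mathfrak g^{[\F_q:\F_p]}\,\chi_q(u)\,\psi\bigl(\tr_{\F_q/\F_p}(\alpha u+\beta/u)\bigr),
\]
where $\chi_q$ is the quadratic character of $\F_q^\times$.
It is the product of a constant system, a Kummer system and an Artin--Schreier system.
Let $\md_{\alpha,\beta}$ be its direct image on $\spec\F_p[t^{\pm1}]$.

\begin{lem}\label{dihedral}
There exist $\alpha,\beta\in\F_p^\times$ and two distinct elements $f_+,f_-\in\Sigma$ such that
we can take $\mv_{f_\pm}=\md_{\alpha,\pm\beta}$, for a suitable choice of $\mathfrak g$ in each case.
\end{lem}
\begin{proof}
At a place $t=y$ with residue field $\F_q$, the determinant of Frobenius on $\md_{\alpha,\beta}$ is
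$\chi_q(-1)\mathfrak g^{2[\F_q:\F_p]}$ if $y$ is a square and $-\chi_q(-y)\mathfrak g^{2[\F_q:\F_p]}$ otherwise.
Both are equal to $q$.
Since $\xi_{\alpha,\beta}$ differs from its conjugate over $F$,
automorphic induction \cite[Section 12]{JL} gives a cuspidal representation $\pi$ of $G(\A)$,
unramified outside $\{0,\infty\}$, whose Hecke eigenvalues are the traces of $\md_{\alpha,\beta}$.

Let $v\in\{0,\infty\}$, and let $\psi_v$ be a character of $F_v$ which is $a\mapsto\psi(\bar a)$ on $\mo_v$.
The local component of $\xi_{\alpha,\beta}$ at $v$ has Swan conductor one.
So on principal units it is $1+x\mapsto\psi_v(\tr_{E_v/F_v}(\eta_vx))$ for an element $\eta_v\in E_v$ of valuation $-1$.
The leading coefficient of $\eta_\infty$ is a fixed nonzero multiple of $\alpha$,
and that of $\eta_0$ is a fixed nonzero multiple of $\beta$.
Hence we can choose $\alpha$ and $\beta$ so that, for $\xi_{\alpha,\pm\beta}$, we have $\eta_\infty=u$ and $\eta_0=\pm1/u$.

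We embed $E_v$ in $M_2(F_v)$ by $\eta_\infty\mapsto\Pi$ and $\eta_0\mapsto\Pi^{-1}$.
By the description of the local correspondence for tame quadratic extensions \cite[19.3, 34.4]{BH},
the representation $\pi_v$ contains the character $1+X\mapsto\psi_v(\tr(\eta_vX))$ of $I_v^+$.
This character is $\theta_v$.
The involution $\Pi$ acts on the $\theta_\infty|_{I_\infty^+}$-eigenspace of $\pi_\infty$.
Changing $\mathfrak g$ into $-\mathfrak g$ twists $\pi$ by the unramified quadratic character,
and so changes the sign of this action.
Thus, for a suitable $\mathfrak g$, the representation $\pi$ contains a nonzero element of $\ma$,
which is a multiple of some $f_\pm\in\Sigma$.

The system $\xi_{\alpha,-\beta}$ is geometrically isomorphic neither to $\xi_{\alpha,\beta}$ nor to its conjugate.
Hence $f_+\ne f_-$.
\end{proof}

\section{Congruences between the cusp forms}\label{cong}
The aim of this section is to prove the following.

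\begin{thm}\label{connected}
Consider the graph with vertex set $\Sigma$ in which $f$ and $f'$ are joined
if $\mv_f$ and $\mv_{f'}$ are congruent modulo some $\lambda\in\ml$.
This graph is connected.
\end{thm}

For $f\in\Sigma$ we put
\[
\mu(f)=\frac{f(b_+)^2}{\langle f,f\rangle}=\frac p{2p+\sum_{y\in\F_p^\times}a_y(f)^2}.
\]
This is a totally positive algebraic number by Corollary \ref{eigen}. We study its denominator at $p$.
We say an algebraic number is {\it $p$-integral} if it is integral at all primes above $p$.
We put $\delta=2-\zeta-\zeta^{-1}$. It generates the prime above $p$ in $\Z[\zeta+\zeta^{-1}]$.

\begin{lem}\label{pole}
If $p\equiv1\bmod4$, then $\delta\mu(f_\pm)$ is a unit at all primes above $p$.
\end{lem}
\begin{proof}
We have $a_y(f_\pm)=0$ if $y$ is not a square.
If $y=u^2$ and $Y=\alpha u\pm\beta/u$, then $a_y(f_\pm)^2=p(\psi(Y)+\psi(-Y))^2$.
Therefore
\[
\mu(f_\pm)^{-1}=2p-\sum_{u\in\F_p^\times/\pm1}\bigl(2-\psi(2Y)-\psi(-2Y)\bigr).
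\]
We have $2-\zeta^n-\zeta^{-n}\equiv n^2\delta\bmod\delta^2$.
Since $p\ge5$, we also have $p\equiv0\bmod\delta^2$, and $\sum_uY^2=\mp\alpha\beta$ in $\F_p$.
Thus $\mu(f_\pm)^{-1}\equiv\pm4\alpha\beta\delta\bmod\delta^2$.
\end{proof}

\begin{prop}\label{integral}
The number $\mu(f)$ is $p$-integral, except when $p\equiv1\bmod4$ and $f\in\{f_+,f_-\}$.
In the exceptional case we have $\varepsilon(f)=1$.
\end{prop}
\begin{proof}
We first pass to a subspace.
Let $\chi$ be the quadratic id\`ele class character of $E/F$.
Since $\det\Pi=-t$ is a norm from $E$, multiplication by $\chi\circ\det$ is an involution $\tau$ of $\ma$.
Its fixed part $\ma^+$ consists of the functions supported on $S\sqcup\{b_+,b_-\}$,
where $S\subset\F_p^\times$ is the subgroup of squares. We put $h=|S|=(p-1)/2$.
The involution $\tau$ commutes with $\iota$ and permutes $\Sigma$, with $a_v(\tau f)=\chi(v)a_v(f)$.
In particular it fixes $f_+$ and $f_-$.

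The vectors $f^\circ=(f+\tau f)/2$, one for each $\tau$-orbit in $\Sigma$, form an orthogonal basis of $\ma^+$.
They are eigenvectors of $\iota$ and of $T_y$ for $y\in S$.
The number $f^\circ(b_+)^2/\langle f^\circ,f^\circ\rangle$ is $\mu(f)$ or $2\mu(f)$.
As $f^\circ$ is real, $\langle f^\circ,f^\circ\rangle$ is the sum of the squares of its coordinates.

Fix an embedding $\Qbar\to\Qbar_p$.
We rescale $f^\circ$ so that its coordinates are integral and one of them is a unit,
and we denote its reduction by $\bar f$.
Then $\mu(f)$ is integral at this embedding if $\bar f$ is not isotropic for the sum of squares.

To find $\bar f$ we construct integral operators on $\ma^+$.
Put $\varpi=\sum_{a=1}^{p-2}(-1)^{a-1}(\zeta-1)^a/a$, a uniformizer of $\Z_p[\zeta]$.
The identity $(1+X)^w=\exp(w\log(1+X))$ in $\Z_p[X]/(X^{p-1})$ gives
\begin{equation}\label{expansion}
\psi(w)\equiv\sum_{a=0}^{p-2}\frac{(\varpi w)^a}{a!}\mod p\qquad(w\in\F_p).
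\end{equation}
Let $\omega$ be the Teichm\"uller character. For an integer $m$ with $0\le m<h/2$, put
$N_m=\sum_{y\in S}\omega(y)^{-m}T_y$.
For $x,z\in S$, we substitute $y=r^2z/x$ in Proposition \ref{matrix} and get
\[
N_m(x,z)=\omega(x/z)^m\sum_{r\in\F_p^\times}\omega(r)^{-2m}\,\psi\Bigl(r\bigl(1+\frac zx\bigr)+\frac{x+z^{-1}}r\Bigr).
\]
We expand this by (\ref{expansion}) modulo $\varpi^{2m+1}$.
The exponents of $r$ lie between $-4m$ and $0$, and $4m<p-1$.
So only the exponent $0$ contributes, and
\[
N_m(x,z)\equiv-\frac{\varpi^{2m}}{(2m)!}\Bigl(\frac xz+2+\frac zx\Bigr)^m\mod\varpi^{2m+1}.
\]
The other entries of $N_m$ on $\ma^+$ are divisible by $\sqrt p$, which has the same valuation as $\varpi^h$, and $h>2m$.
Thus $M_m=-(2m)!\,\varpi^{-2m}N_m$ is an integral matrix on $\ma^+$.
Its reduction kills $b_\pm$, and on functions on $S$ it has the kernel $\sum_{|j|\le m}\binom{2m}{m+j}(x/z)^j$.
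For $|j|\le h/2$, it therefore multiplies the function $x^j$ by $h\binom{2m}{m+j}\ne0$ if $|j|\le m$, and by $0$ otherwise.

It follows that the reductions of $\iota$ and of the $M_m$ are simultaneously diagonalizable.
Their simultaneous eigenspaces are the lines spanned by
\[
1,\qquad x^j+x^{-j},\quad x^j-x^{-j}\quad(0<j<h/2),\qquad b_+-b_-,
\]
and the space $R$ spanned by $b_++b_-$ and, if $h$ is even, by $x^{h/2}$.
The vector $\bar f$ lies in one of these spaces.
The sums of squares of the listed vectors are $h$, $2h$, $-2h$ and $2$, and that of $b_++b_-$ is $2$.
None of them is zero.
So $\mu(f)$ is integral unless $h$ is even and $\bar f\in R$. In that case $\varepsilon(f)=1$.

Assume that $h$ is even, that is, $p\equiv1\bmod4$.
Choose an integral linear combination of $\iota$ and the $M_m$
whose reduction has an eigenvalue on $R$ different from those on the other eigenspaces.
Reducing its characteristic polynomial, we see that exactly $\dim R=2$ of the $\tau$-orbits have $\bar f\in R$.
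By Lemma \ref{pole}, these are $\{f_+\}$ and $\{f_-\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
For a subset $C\subset\Sigma$, let $e_C$ be the orthogonal projector onto its span, and put
\[
\mu^\pm(C)=\sum_{f\in C,\ \varepsilon(f)=\pm1}\mu(f),\qquad\mu(C)=\mu^+(C)+\mu^-(C).
\]
Then $\mu(C)$ and $\mu^+(C)-\mu^-(C)$ are the entries of $e_C$ at $(b_+,b_+)$ and at $(b_+,b_-)$.
Taking $C=\Sigma$, we get $\mu^\pm(\Sigma)=1/2$.

Let $C$ be a union of connected components. We show that $e_C$ has entries in $\Zbar[1/p]$.
Let $\mathfrak l$ be a maximal ideal of $\Zbar$ not containing $p$. It is induced by some $\lambda\in\ml$.
For $f\in C$ and $f'\notin C$, there is a place $v=v(f,f')$ such that $a_v(f)-a_v(f')$ is a unit at $\mathfrak l$.
The operator
\[
e_f=\prod_{f'\notin C}\frac{T_{v}-a_{v}(f')}{a_{v}(f)-a_{v}(f')}\qquad(v=v(f,f'))
\]
is integral at $\mathfrak l$, fixes $f$, and kills $\Sigma\setminus C$.
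So $e_C=1-\prod_{f\in C}(1-e_f)$ is integral at $\mathfrak l$.
Consequently $\mu(C)$ and $2\mu^\pm(C)$ lie in $\Zbar[1/p]$.

We use the following consequence of the inequality of arithmetic and geometric means:
\begin{itemize}
\item[($*$)]
if $c$ is a sum of $n$ totally positive algebraic integers, then the mean of the conjugates of $c$ is at least $n$.
\end{itemize}

Suppose that $\Sigma=C\sqcup C'$, where $C$ and $C'$ are nonempty unions of components.
Assume first that $p\equiv3\bmod4$, or that $f_+$ and $f_-$ lie in the same part.
By Proposition \ref{integral}, one of $\mu(C)$ and $\mu(C')$ is $p$-integral.
Their sum is $1$, so both are totally positive algebraic integers. This contradicts ($*$).

Assume now that $p\equiv1\bmod4$ and that each part contains one of $f_+$ and $f_-$.
By Proposition \ref{integral}, the numbers $2\mu^-(C)$ and $2\mu^-(C')$ are algebraic integers with sum $1$.
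Each is zero or totally positive, so by ($*$) one of them is zero. We may assume that $\mu^-(C)=0$. Then
\[
\delta=\delta\mu(C)+\delta\mu(C)+2\delta\mu^+(C').
\]
The three terms are totally positive.
They are algebraic integers by Lemma \ref{pole} and Proposition \ref{integral}.
But the mean of the conjugates of $\delta$ is $2p/(p-1)<3$. This contradicts ($*$).
\end{proof}

\begin{rem}
For $p=3$, the matrix of $T_1$ on $\ma^+$ is
\[
\begin{pmatrix}-1&\sqrt3&\sqrt3\\ \sqrt3&0&0\\ \sqrt3&0&0\end{pmatrix},
\]
with eigenvalues $-3$, $0$ and $2$.
The first two belong to the dihedral forms.
These are congruent to a form with $a_1=2$, modulo a prime above $5$ and a prime above $2$ respectively.
\end{rem}

\section{Artin--Schreier classes and existence of a valuation}\label{val}
In this section $p$ is any prime, and $L$ is a field containing $k=\overline\F_p$.
Every valuation ring of $L$ contains $k$.

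\begin{lem}\label{subspace}
Let $J\subset L$ be a $k$-subspace such that $x\in J$ or $x^{-1}\in J$ for every $x\in L^\times$.
Let $z\in L\setminus J$.
Then there is a valuation $v$ of $L$ such that $v(z)<0$ and $J\supset z^{-1}\mo_v$.
\end{lem}
\begin{proof}
Let $N=\{x^{-1}\mid x\in L\setminus J\}$, and let $B$ be the $k$-subspace spanned by $N$.
By assumption, $B\subset J$.

Let $A$ be spanned by finitely many elements $a_i\in N$,
and let $W\ne0$ be a subspace of $L$ with a finite basis $(w_j)$.
We claim that there is a nonzero $w\in W$ with
\begin{equation}\label{generic}
w^{-1}AW\subset B.
\end{equation}
For each $i$ and $j$, the set $\{w\in W\mid w/(a_iw_j)\in J\}$ is a subspace of $W$.
It is proper, since it does not contain $w_j$.
As $k$ is infinite, there is a nonzero $w\in W$ outside all these subspaces.
Then $a_iw_j/w\in N$ for all $i$ and $j$, and the claim follows.

Next we show that $z^{-1}B$ generates a proper ideal of the ring $k[z^{-1}B]$.
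Otherwise we have $z^n\in\sum_{i=1}^nz^{n-i}A^i$ for some $n\ge1$ and some $A$ as above.
Then $W=\sum_{i=0}^{n-1}z^{n-1-i}A^i$ satisfies $zW\subset AW$.
Taking $w$ as in (\ref{generic}), we get $z=zw/w\in B\subset J$, a contradiction.

By Chevalley's extension theorem, there is a valuation $v$ of $L$ which is positive on $z^{-1}B$.
In particular $v(x)<v(z^{-1})$ for every $x\notin J$.
This says that $J\supset z^{-1}\mo_v$. Taking $x=z$ gives $v(z)<0$.
\end{proof}

\begin{prop}\label{subgroup}
Let $T\subset L$ be an additive subgroup with the following properties:
\begin{enumerate}
\item
if $x^p\in T$, then $x\in T$;
\item
for every $x\in L^\times$, we have $x\in T$ or $x^{-1}\in T$.
\end{enumerate}
Then $T$ contains a valuation ring of $L$.
\end{prop}
\begin{proof}
We first show that, if $T\ne L$, then $T$ contains the maximal ideal of a nontrivial valuation.
Consider the $k$-subspace $J=\{x\in L\mid kx\subset T\}$.
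Suppose that neither $x$ nor $x^{-1}$ lies in $J$.
Then, for some finite field $\F_q\subset k$, the sets $\{c\mid cx\in T\}$ and $\{c\mid cx^{-1}\in T\}$
are proper subgroups of $\F_q$. Each has at most $q/2-1$ nonzero elements.
So there is $c\in\F_q^\times$ with $cx\notin T$ and $(cx)^{-1}\notin T$, which is absurd.

Thus Lemma \ref{subspace} applies to $J$ and gives $v$ and $z$.
The radical $\mathfrak p$ of $z^{-1}\mo_v$ is a nonzero prime ideal of $\mo_v$,
and it is the maximal ideal of the valuation ring $(\mo_v)_{\mathfrak p}$.
If $x\in\mathfrak p$, then $x^{p^n}\in J\subset T$ for large $n$. Hence $\mathfrak p\subset T$ by property 1.

Now consider the valuation rings of $L$ whose maximal ideal is contained in $T$. The ring $L$ is one of them.
The intersection of a chain of valuation rings is a valuation ring, whose maximal ideal is the union of their maximal ideals.
So by Zorn's lemma there is a minimal one, $\mo$, with maximal ideal $\fm$.
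The subgroup $\overline T=(T\cap\mo)/\fm$ of the residue field has properties 1 and 2.
If it were a proper subgroup, it would contain the maximal ideal of a nontrivial valuation ring of $\mo/\fm$.
The inverse image of that ring in $\mo$ would contradict minimality. Hence $\mo\subset T$.
\end{proof}

\begin{cor}\label{henselian}
Assume that $G_L$ is a pro-$p$ group and that $L$ satisfies {\rm(\ref{dichotomy})}.
Then $G_L$ is the inertia group of a valuation of $\overline L$.
\end{cor}
\begin{proof}
By Proposition \ref{subgroup}, there is a valuation ring $\mo\subset\wp(L)$.
We extend it to $\overline L$ and suppose that the inertia group is a proper subgroup of $G_L$.
Then it is contained in $G_{L'}$ for a cyclic extension $L'/L$ of degree $p$.
Let $g$ generate $\gal(L'/L)$, let $\mo'$ be the integral closure of $\mo$ in $L'$,
and let $\mathfrak n\subset\mo'$ be the maximal ideal given by the chosen extension.

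Inertia groups map onto inertia groups in quotients \cite[Chapitre 5, \S2]{Bou}, so that of $\mathfrak n$ is trivial.
Thus the $p$ ring homomorphisms $\mo'\to\mo'/\mathfrak n$ induced by the powers of $g$ are distinct,
and hence linearly independent.
So some element of $\mo'$ has unit trace, and there is $\theta\in\mo'$ with $\tr_{L'/L}\theta=1$.
The element $a=-\sum_{i=0}^{p-1}i\,g^i\theta$ of $\mo'$ satisfies $ga=a+1$.
Therefore $\wp(a)$ lies in $\mo$ but not in $\wp(L)$, a contradiction.
\end{proof}

\section{$\ell$-independence and wild inertia}\label{indep}
Let $L$ be a field of characteristic $p$.
For $\sigma\in G_L$ and $x\in L$, we put $\phi_\sigma(x)=\sigma(a)-a\in\F_p$, where $a^p-a=x$.
This is additive in $\sigma$ and in $x$, and it vanishes for all $\sigma$ if and only if $x\in\wp(L)$.

\begin{prop}\label{relation}
Let $\sigma\in G_L$ be a compatible pro-$p$ element.
Then $\sigma$ acts trivially on $k\subset\overline L$, and
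\[
\phi_\sigma(x)\cdot\phi_\sigma(x^{-1})=0\qquad\text{for every }x\in L^\times.
\]
\end{prop}
\begin{proof}
The element $\sigma$ acts on $\Z_\ell(1)$ by a $p$-power root of unity in $\Z_\ell^\times$.
This root is $1$ for $\ell=2$ if $p$ is odd.
It is $1$ for $\ell=7$ if $p=2$, because $2$ has order $3$ modulo $7$.
By compatibility it is $1$ for all $\ell\ne p$. So $\sigma$ fixes all roots of unity, and hence $k$.

By Lemma \ref{extension}, we may replace $L$ by the fixed field of $\sigma$. Then $L$ contains $k$.

Assume that $p$ is odd. We pull back the systems $\mv_f$, $f\in\Sigma$, to $L$ by $t\mapsto x^2$.
The number $\tr_\lambda(\sigma,\mv_f)$ is independent of $\lambda$.
If $\mv_f$ and $\mv_{f'}$ are congruent modulo $\lambda$, then it is the same for $f$ and $f'$.
By Theorem \ref{connected}, it is independent of $f$.
We compare $f_+$ and $f_-$, and put $a=\alpha\phi_\sigma(x)$ and $b=\beta\phi_\sigma(x^{-1})$.
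Since $\sigma$ fixes $k$ and is pro-$p$, it acts trivially on the constant and Kummer factors of $\xi_{\alpha,\pm\beta}$.
Thus Lemma \ref{dihedral} gives
\[
\zeta^{a+b}+\zeta^{-a-b}=\zeta^{a-b}+\zeta^{-a+b}.
\]
This means $(\zeta^a-\zeta^{-a})(\zeta^b-\zeta^{-b})=0$. Hence $ab=0$.

Assume that $p=2$.
The modular curve $X_1(15)$ is smooth and proper over $\Z[1/15]$ with geometrically connected fibers \cite{DR}.
Both $X_1(15)$ and $X_0(15)$ have genus one over $\C$.
The subgroup $H=\{1,2,4,8\}$ of $(\Z/15\Z)^\times$ is a complement of $\{\pm1\}$.
So it acts faithfully on each fiber of $X_1(15)$, and the quotient over $\C$ is $X_0(15)$.
It follows that $H$ acts trivially on the Jacobian over $\C$, and hence on the Jacobian over $\Z[1/15]$.
Thus it acts on $X_1(15)_{\F_2}$ by translations, and so freely.

Let $X=X_1(15)_{\F_2}/H$ and let $\rho:\pi_1(X)\to H$ be the character of this \'etale covering.
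The curve $X$ has genus one and has a geometrically connected \'etale double covering. So it is ordinary.
The universal elliptic curve descends to an elliptic curve $\mathcal E$ over a dense open subset of $X$.
It has a cyclic subgroup of order $15$ on which the fundamental group acts by $\rho$ or $\rho^{-1}$.

Let $X'$ be the smooth proper curve $w^2+w=u+u^{-1}$ over $\F_2$, which has genus one.
The equation $z^2+z=u$ defines a geometrically connected double covering of $X'$.
It is also defined by $z^2+z=u^{-1}$, and so it is \'etale. Thus $X'$ is ordinary.
Every ordinary elliptic curve over $\F_2$ has $j$-invariant $1$, so we have $X'_k\cong X_k$.
This isomorphism matches their unique connected \'etale double coverings.

Suppose that $\phi_\sigma(x)=\phi_\sigma(x^{-1})=1$.
Then $x\notin k$, and $w^2+w=x+x^{-1}$ has a solution in $L$.
We obtain a dominant morphism $\spec L\to X'_k\cong X_k$.
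Since $\phi_\sigma(x)=1$, the element $\sigma$ acts nontrivially on the double covering. So $\rho(\sigma)\in\{2,8\}$.
The determinant of $\sigma$ on $\mathcal E[15]$ is $1$, since $\sigma$ fixes $k$.
Hence its eigenvalues are $-1,-1$ on $\mathcal E[3]$,
and are the two primitive fourth roots of unity $2,3$ on $\mathcal E[5]$.
For the compatible system $H^1(\mathcal E)$, the trace $\tr_\lambda(\sigma,H^1(\mathcal E))$
is then $-2$ for $\ell=3$ and $0$ for $\ell=5$.
This contradicts compatibility.
\end{proof}

\begin{thm}\label{inertia}
Let $K$ be a field of characteristic $p$ and $P\subset G_K$ a closed pro-$p$ subgroup.
Then the following are equivalent:
\begin{enumerate}
\item
$P$ is contained in the wild inertia group of a valuation of $\Kbar$.
\item
Every element of $P$ is compatible.
\end{enumerate}
A pro-$p$ element of $G_K$ is compatible if and only if it is wild.
\end{thm}
\begin{proof}
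Wild elements are compatible by Theorem \ref{LZ}.

Assume 2, and let $L$ be the fixed field of $P$.
By Lemma \ref{extension} and Proposition \ref{relation}, the field $L$ contains $k$,
and for each $x\in L^\times$ the group $P=G_L$ is the union of the kernels of
$\sigma\mapsto\phi_\sigma(x)$ and $\sigma\mapsto\phi_\sigma(x^{-1})$.
A group is not the union of two proper subgroups, so $L$ satisfies (\ref{dichotomy}).
By Corollary \ref{henselian}, $P$ is contained in the inertia group of a valuation of $\Kbar$.
Being pro-$p$, it is contained in the wild inertia group.

If $\sigma$ is a single compatible pro-$p$ element,
then Lemma \ref{extension} and Proposition \ref{relation} give (\ref{dichotomy}) for its fixed field directly,
and we conclude in the same way.
\end{proof}

\section{Wild ramification and congruences}\label{final}
We first work at a generic point.
Let $K$ be a finitely generated field over $\F_p$.
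We regard a compatible system on $K$ as the family of the characters of its members,
and we let $R(K)$ be the ring of differences of such families.
We define $r_\lambda$ and $\fc(K)=\sum_\lambda\ker r_\lambda$ as in Section \ref{prelim}.

\begin{prop}\label{generic point}
Let $M\in R(K)$ and $\lambda\in\ml$.
If $\tr_\lambda(\sigma,M)=0$ for every wild $\sigma\in G_K$, then $p^nM\in\fc(K)$ for some $n\ge0$.
\end{prop}
\begin{proof}
Let $R_0\subset R(K)$ be the subring generated by the Artin systems.
We identify it with the ring of virtual characters of the finite quotients of $G_K$, and we put $\fc_0=R_0\cap\fc(K)$.
For $N\in R(K)$ and $\nu\in\ml$, there is $N^\nu\in R_0$ with $r_\nu N^\nu=r_\nu N$ by \cite[Theorem 33]{Se}.
It satisfies
\[
N-N^\nu\in\fc(K),\qquad N^\nu(\sigma)=\tr_\nu(\sigma,N)\quad\text{for every pro-$p$ element }\sigma.
\]
So we may replace $M$ by $f=M^\lambda$, a virtual character which vanishes on all wild elements.
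Put $A=\Zbar[1/p]$. We regard $R_0\otimes A$ as a ring of locally constant class functions on $G_K$.
Since $A$ is faithfully flat over $\Z[1/p]$, it suffices to show that $f$ lies in the ideal $\fc_A=\fc_0\otimes A$.

For $g\in G_K$, let $g_p$ be its pro-$p$ part. For a function $h$ on $G_K$, put $h^\flat(g)=h(g_p)$.
We first show that
\begin{equation}\label{flat}
h-h^\flat\in\fc_A\qquad\text{for every }h\in R_0\otimes A.
\end{equation}
We may assume that $h$ is a virtual character of a finite quotient $\Delta$.
For a prime $\ell\ne p$, let $h'(g)$ be the value of $h$ on the prime-to-$\ell$ part of $g$.
Then $h'$ is a virtual character, since it is the image of $h$ under an Adams operation.
The difference $h-h'$ vanishes on the $\ell$-regular elements, so its reduction modulo $\ell$ is zero.
Repeating this for all primes $\ell\ne p$ dividing $|\Delta|$ gives (\ref{flat}).

Next, let $\sigma$ be a pro-$p$ element which is not wild. We show that $h(\sigma)=1$ for some $h\in\fc_A$.
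By Theorem \ref{inertia}, there are a compatible system $\mf$ on $K$ and $\nu,\nu'\in\ml$
such that the eigenvalues of $\sigma$ on $\mf_\nu$ and on $\mf_{\nu'}$
give different multisets of $p$-power roots of unity in $\Qbar$.
These multisets remain different modulo every maximal ideal of $A$.
The functions
\[
h_i=\bigl(\textstyle\bigwedge^i\mf\bigr)^\nu-\bigl(\textstyle\bigwedge^i\mf\bigr)^{\nu'}
\]
lie in $\fc_0$. Up to sign, the $h_i(\sigma)$ are the differences of the coefficients of the two characteristic polynomials.
So they generate the unit ideal of $A$, and we can take for $h$ an $A$-linear combination of the $h_i$.

Let $\Delta$ be a finite quotient of $G_K$ through which this $h$ factors.
Let $e_\sigma$ be the characteristic function of the set of $g\in G_K$ such that $g_p$ is conjugate to $\sigma$ in $\Delta$.
On a nilpotent subgroup of $\Delta$, it factors through the projection to the $p$-Sylow subgroup,
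and so it is an $A$-linear combination of characters.
By Brauer's characterization of characters \cite[Theorem 21]{Se}, we have $e_\sigma\in R_0\otimes A$.
Since $e_\sigma=(e_\sigma h)^\flat$, we get $e_\sigma\in\fc_A$ from (\ref{flat}).

Finally, the set $Z$ of pro-$p$ elements $\sigma$ with $f(\sigma)\ne0$ is compact and contains no wild element.
So it is covered by the supports of finitely many $e_{\sigma_i}$.
The function $e=1-\prod_i(1-e_{\sigma_i})$ lies in $\fc_A$, and $e(g)=1$ whenever $g_p\in Z$.
Hence $f^\flat=ef^\flat\in\fc_A$. By (\ref{flat}), we have $f\in\fc_A$.
\end{proof}

\begin{thm}\label{main}
Let $U$ be a separated scheme of finite type over $\F_p$ and let $\mf$ and $\mg$ be compatible systems on $U$.
Then the following are equivalent:
\begin{enumerate}
\item
$\mf$ and $\mg$ have the same wild ramification.
\item
$p^n([\mf]-[\mg])\in\fc(U)$ for some $n\ge0$.
\item
$\mf^{\oplus p^n}\oplus\mh$ and $\mg^{\oplus p^n}\oplus\mh$ are linked for some $n\ge0$ and some compatible system $\mh$ on $U$.
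\end{enumerate}
\end{thm}
\begin{proof}
Conditions 2 and 3 are equivalent by Lemma \ref{basic}.2.

Let $\sigma$ be a wild element at a point of $U$.
By Theorem \ref{LZ}, the homomorphism $\tr_\lambda(\sigma,-):R(U)\to\Qbar$ is independent of $\lambda$.
It vanishes on $\ker r_\lambda$ for each $\lambda$, and hence on $\fc(U)$. Thus 2 implies 1.

We prove that 1 implies 2 by noetherian induction. We may assume that $U$ is reduced and nonempty.
Put $M=[\mf]-[\mg]$.
Let $j:V\to U$ be a nonempty normal connected open subscheme on which $\mf$ and $\mg$ are lisse, with function field $K$.
By Proposition \ref{generic point}, we have $p^nM=\sum_iM_i$ in $R(K)$, with $r_{\lambda_i}M_i=0$.
After shrinking $V$, each $M_i$ is a difference of lisse compatible systems on $V$.
Since $G_K\to\pi_1(V)$ is surjective, the same equalities hold on $V$.
So $p^nj_!j^*M\in\fc(U)$.
Let $i:Z\to U$ be the complement of $V$.
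By the induction hypothesis, $p^mi_*i^*M\in\fc(U)$ for some $m$.
Since $M=j_!j^*M+i_*i^*M$, we obtain 2.
\end{proof}

\begin{cor}\label{universal}
Let $A$ be an abelian group without $p$-torsion and let $c_\lambda:K(U,\flbar)\to A$, for $\lambda\in\ml$, be homomorphisms.
\begin{enumerate}
\item
The following are equivalent:
\begin{enumerate}
\item
$c_\lambda(r_\lambda[\mf])$ is independent of $\lambda$ for every compatible system $\mf$ on $U$.
\item
$c_\lambda(a)=c_{\lambda'}(a')$ whenever $a\in K(U,\flbar)$ and $a'\in K(U,\overline\F_{\ell'})$ have the same wild ramification.
\end{enumerate}
\item
Assume that {\rm(a)} holds, that $A$ is torsion-free, and that $c_\lambda$ depends only on $\ell$.
Then $c_\lambda(a)=c_{\lambda'}(a')$ as soon as $\dim(a_{\bar\xi})^\sigma=\dim(a'_{\bar\xi})^\sigma$
for every $\xi\in U$ and every wild $\sigma\in G_{\kappa(\xi)}$.
\end{enumerate}
\end{cor}
\begin{proof}
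1. By Theorem \ref{LZ}, (b) implies (a).
Assume (a). Then $c=c_\lambda\circ r_\lambda:R(U)\to A$ is independent of $\lambda$ and vanishes on $\fc(U)$.
By Lemma \ref{basic}.3, we can write $a=r_\lambda M$ and $a'=r_{\lambda'}M'$,
where $M$ and $M'$ are combinations of Artin systems on strata.
If $a$ and $a'$ have the same wild ramification, then $M-M'$ has trace zero on all wild elements.
By Theorem \ref{main}, we get $p^nc(M-M')=0$, and so $c(M)=c(M')$.

2. Take $M$ and $M'$ as above, and let $E$ be a cyclotomic field containing the values of the characters involved.
The group $\gal(\Qbar/\Q)$ acts on $R(U)$ by $(\gamma N)_\nu=N_{\nu\circ\gamma}$.
This action preserves $c$, and on $M$ and $M'$ it factors through $\gal(E/\Q)$.
The trace of a wild element $\sigma$ on $\sum_{\gamma\in\gal(E/\Q)}\gamma M$ is
\[
\tr_{E/\Q}\tr_\lambda(\sigma,a_{\bar\xi})
=[E:\Q]\cdot\frac{p\dim(a_{\bar\xi})^\sigma-\dim(a_{\bar\xi})^{\sigma^p}}{p-1}
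\]
(cf.\ \cite[Lemma 4.1]{SY}, \cite[Lemma 2.8]{Ka}), and similarly for $M'$.
So these two sums have the same wild ramification, and we get $[E:\Q]\cdot c(M)=[E:\Q]\cdot c(M')$ as in 1.
\end{proof}

\appendix
\section{An example where the power of $p$ is needed}\label{ex}
Let $U$ be an ordinary elliptic curve over a finite field $\F_q$.
After enlarging $\F_q$, there is a character $\chi:\pi_1(U)\to\Qbar^\times$ of order $p$
which is nontrivial on the geometric fundamental group.
Since $U$ is proper, $\chi$ is trivial on all inertia groups.
So the Artin system $\chi$ and the constant system $1$ have the same wild ramification.

\begin{prop}
There is no compatible system $\mh$ on $U$ such that $\chi\oplus\mh$ and $1\oplus\mh$ are linked.
\end{prop}
\begin{proof}
Let $K$ be the function field of $U$ and $G^0=G_{Kk}$ the geometric Galois group.
Let $\mf$ be a compatible system on $U$, lisse on a dense open subset $V$, and fix $\lambda\in\ml$.
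By \cite[Proposition 1.3.4]{WeilII}, we have $\det(\mf_\lambda|_V)=\lambda(d)\cdot\lambda(b)^{\deg}$
for a character $d:\pi_1(V)\to\Qbar^\times$ of finite order and a number $b$.
This $b$ is algebraic and is a unit outside $p$, since $\mf$ is a compatible system.
By Chebotarev's theorem, the same formula holds for every $\lambda$.
Thus $d|_{G^0}$ depends only on $\mf$, and taking its $p$-primary part defines a homomorphism
\[
R(U)\to\mathrm{Hom}(G^0,\mu_{p^\infty}(\Qbar)).
\]
The $p$-power roots of unity stay distinct in $\flbar$, so this homomorphism vanishes on every $\ker r_\lambda$.
It does not vanish on $[\chi]-[1]$. The assertion follows from Lemma \ref{basic}.2.
\end{proof}

We do not know whether, for curves, the determinant accounts for all the torsion of $R(U)/\fc(U)$.

\end{document}
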